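\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ut}{U_\theta}
\newcommand{\taut}{\tau_\theta}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[The noncommutative sharp Hausdorff--Young inequality]
{A short proof of the noncommutative sharp Hausdorff--Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Hausdorff--Young inequality on quantum
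euclidean spaces, a theorem of Qiu and Xiong. We observe that, up to
phases, their Gabor flow is driven by a complex multiple of the Laplacian.
Its monotonicity then follows from a sector inequality for the duality map
of a noncommutative $L_q$-space, which we derive from the spectral theorem
and the convexity of $\sinh$. The proof needs no differentiability of
noncommutative norms, no double operator integrals and no Laguerre
expansions, and it does not assume Beckner's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
For $1\le p\le2$ and $1/p+1/q=1$, put
\[
 C_p=\bigl(p^{1/p}q^{-1/q}\bigr)^{1/2},\qquad C_1=1.
\]
With Plancherel measure on the frequency side, the Fourier transform from
$L_p(\R^d)$ to $L_q(\R^d)$ has norm $C_p^d$. This was found by Babenko
\cite{Babenko} for even $q$, and by Beckner \cite{Beckner} in 1975 for all
exponents.

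The corresponding question for the Weyl transform, with a Schatten norm on
the frequency side, was answered for even $q$ by Klein and Russo \cite{KR}
in 1978. Lieb \cite{Lieb} obtained sharp bounds for operators of rank one,
and Cowling, Martini, M\"uller and Parcet \cite{CMMP} proved a weighted
estimate for polyradial functions. Qiu and Xiong \cite{QX} recently
settled the problem in the following more general setting.

Fix a real skew-symmetric $d\times d$ matrix $\theta$. The unitaries
\[
 (\Ut(\xi)g)(x)=e^{\frac i2\langle\xi,\theta x\rangle}g(x-\xi),
 \qquad \xi\in\R^d,\quad g\in L_2(\R^d),
\]
generate a von Neumann algebra $L_\infty(\R^d_\theta)$, the quantum
euclidean space. Write $\Ut(f)=\int f(\xi)\Ut(\xi)\,d\xi$. The spaces
$L_q(\R^d_\theta)$ are formed with the canonical faithful normal semifinite
trace $\taut$, normalized by $\taut(\Ut(f))=f(0)$ for Schwartz
functions $f$.

\begin{theorem}[Qiu--Xiong]\label{thm:main}
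For all $\theta$, all $1\le p\le2$ and all $f\in L_p(\R^d)$,
\begin{equation}\label{eq:main}
 \norm{\Ut(f)}_{L_q(\R^d_\theta)}\le C_p^d\,\norm f_{L_p(\R^d)},
\end{equation}
and $C_p^d$ cannot be replaced by a smaller constant.
\end{theorem}

The case $\theta=0$ is Beckner's theorem, and the standard symplectic
matrix gives the sharp inequality for the Weyl transform. The purpose of
this paper is to give a simpler proof of Theorem~\ref{thm:main}.

\subsection{Strategy of the proof}
Let $1<p<2$, and let
\[
 \phi_A(\xi)=(pA/\pi)^{\frac d{2p}}e^{-A\abs\xi^2},\qquad A>0,
\]
so that $\norm{\phi_A}_p=1$. We use the flow introduced in \cite{QX},
\begin{equation}\label{eq:flow}
 \mathcal L_A(f)=\int_{\R^d}
 \norm{\Ut\bigl(f\,\phi_A(\cdot-s)\bigr)}_q^p\,ds .
\end{equation}
It is a relative of the Beckner--Janson flow \cite{Janson,IV}. Its limits
at $A=0$ and $A=\infty$ are the $p$-th powers of the two sides of
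\eqref{eq:main}, so the difficulty is to show that it is nondecreasing.

The argument of \cite{QX} for this is of second order. It starts from the
theorem of Potapov, Sukochev, Tomskova and Zanin \cite{PSTZ} on the higher
Fr\'echet differentiability of noncommutative norms. The Hessian of
$\norm\cdot_q^q$ is computed by double operator integrals and a $2\times2$
dilation, and its values in the directions $B$ and $iB$ are compared. The
comparison is transferred to $\norm\cdot_q^p$, and is then turned into a
parabolic inequality for an auxiliary function of $d+1$ variables, which is
integrated against the heat kernel. The extension to solvable groups by Wu
and Yang \cite{WY} also rests on a Hessian inequality.

We replace all of these steps by two observations. Put
\begin{equation}\label{eq:omega}
 \kappa=\sqrt{p-1},\qquad \zeta=1+i\kappa,\qquad
 \omega=\bar\zeta/\zeta .
\end{equation}
The first is that $\omega\Delta$ is dissipative on
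$L_p(\R^d;L_q(\R^d_\theta))$. This follows from the sector inequality
\begin{equation}\label{eq:intro-sector}
 \Rea\bigl[\omega\,\tau\bigl((J(X)-J(Y))(X-Y)\bigr)\bigr]\ge0
\end{equation}
for the duality map $J$ of a noncommutative $L_q$-space. Since
\eqref{eq:intro-sector} involves just two operators and no derivative, it
can be checked on operators with finitely many singular values, where it
reduces to a scalar inequality.

The second observation is that the width $A$ of the window may be replaced
by $\zeta A$ at no cost. More precisely, the integrand of \eqref{eq:flow}
does not see the phase $e^{i\kappa A(2\langle\xi,s\rangle-\abs s^2)}$, and
with this phase the window depends on $s$ through
$e^{-\zeta A\abs{\xi-s}^2}$. On this function $-\omega\Delta_s$ acts as
multiplication by
\[
 2dA-4pA^2\abs{\xi-s}^2-2id\kappa A .
\]
The real part is exactly $4pA^2\,\partial_A\log\phi_A(\xi-s)$, and the
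imaginary part is a constant. So the dissipativity of $\omega\Delta$ gives
the monotonicity of the flow directly.

For scalars, \eqref{eq:intro-sector} is the classical inequality behind the
optimal angle of analyticity of symmetric Markov semigroups; see Bakry
\cite{Bakry} and Liskevich and Perelmuter \cite{LP}. Kriegler
\cite{Kriegler} studied this angle for noncommutative semigroups, also by
a reduction to the scalar case. For the commutative spaces $\ell_q^n$,
sector inequalities for mixed duality maps such as our $J$ were recently
proved, by differentiation, by van Neerven \cite[Lemma 4.1]{vN} and He
\cite[Lemma 2.4]{He}. What we add is the direct proof of
\eqref{eq:intro-sector} for operators, and its link with the flow
\eqref{eq:flow}.

Besides the flow itself, we borrow two ideas from \cite{QX}. One is to
freeze $f$ at the centre of the window as $A\to\infty$. The other is the
method of moments, which is used there for the affine group
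\cite[Lemma 6.2]{QX}. We apply it to $\Ut(\phi_A)$, and this removes the
need for a normal form of $\theta$ and for the Laguerre basis. No result
of \cite{QX} is assumed.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} lists the standard facts that we use and finds the
asymptotic norm of a narrow Gaussian. Section~\ref{sec:sector} proves the
sector inequality and the dissipativity. Section~\ref{sec:flow} treats the
flow and proves Theorem~\ref{thm:main}. Except in the proof of that theorem
and in Remark~\ref{rem:dual}, we assume $1<p<2$.

\section{Preliminaries on quantum euclidean spaces}\label{sec:pre}

\subsection{Basic properties}
We refer to \cite{PX} for H\"older's inequality and interpolation in
noncommutative $L_p$-spaces, and to \cite[Sections 2 and 3]{MSX} for the
following facts, up to the normalization of the trace. One has
\begin{equation}\label{eq:weyl}
 \Ut(\xi)\Ut(\eta)=e^{\frac i2\langle\xi,\theta\eta\rangle}\Ut(\xi+\eta),
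 \qquad \Ut(\xi)^*=\Ut(-\xi),
\end{equation}
and the operators $\Ut(f)$ with $f$ Schwartz form a $*$-algebra.
Interpolating between $\norm{\Ut(f)}_\infty\le\norm f_1$ and
$\norm{\Ut(f)}_2=\norm f_2$ gives
\begin{equation}\label{eq:nonsharp}
 \norm{\Ut(f)}_q\le\norm f_p,
\end{equation}
which defines $\Ut$ on $L_p(\R^d)$. Finally,
\begin{equation}\label{eq:invariance}
 \norm{\Ut(e^{i\langle t,\cdot\rangle}f)}_q
 =\norm{\Ut(f)}_q=\norm{\Ut(f(\cdot-s))}_q,\qquad s,t\in\R^d.
\end{equation}
The first equality holds because
$\Ut(\xi)\mapsto e^{i\langle t,\xi\rangle}\Ut(\xi)$ extends to a trace
preserving automorphism. The second holds because
$\Ut(\xi+s)=\Ut(s/2)\Ut(\xi)\Ut(s/2)$.

\subsection{Narrow Gaussians}
\begin{proposition}\label{prop:gaussian}
We have $\lim_{A\to\infty}\norm{\Ut(\phi_A)}_q=C_p^d$.
\end{proposition}

\begin{proof}
Let $\gamma_A(\xi)=(A/\pi)^{d/2}e^{-A\abs\xi^2}$ and $x_A=\Ut(\gamma_A)$.
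As $\gamma_A$ is an even probability density, $x_A$ is a self-adjoint
contraction. For an integer $m\ge2$, \eqref{eq:weyl} and the substitution
$\xi_j\to\xi_j/\sqrt A$ give
\[
 A^{-d/2}\taut(x_A^m)=\int_{\R^{d(m-1)}}
 \gamma_1(\xi_1)\cdots\gamma_1(\xi_m)\,
 e^{\frac i{2A}\sum_{j<k}\langle\xi_j,\theta\xi_k\rangle}
 \,d\xi_1\cdots d\xi_{m-1},
\]
where $\xi_m=-\xi_1-\dots-\xi_{m-1}$. By dominated convergence this tends
to the convolution power $\gamma_1^{*m}(0)=(\pi m)^{-d/2}$. In other words,
\begin{equation}\label{eq:moments}
 \lim_{A\to\infty}A^{-d/2}\taut(h(x_A))
 =\pi^{-d}\int_{\R^d}h(e^{-\abs y^2})\,dy
\end{equation}
whenever $h(t)=t^2P(t)$ with $P$ a polynomial. Choose $P$ within
$\varepsilon$ of $\abs t^{q-2}$ on $[-1,1]$. Then
$\bigl|\abs t^q-h(t)\bigr|\le\varepsilon t^2$ on $[-1,1]$, and
$A^{-d/2}\taut(x_A^2)=(2\pi)^{-d/2}$ for all $A$. Letting
$\varepsilon\to0$, we see that \eqref{eq:moments} also holds for
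$h(t)=\abs t^q$. Thus
\[
 \norm{x_A}_q\sim(A/\pi)^{\frac d{2q}}q^{-\frac d{2q}},
 \qquad\text{while}\qquad
 \norm{\gamma_A}_p=(A/\pi)^{\frac d{2q}}p^{-\frac d{2p}}.
\]
Since $\phi_A=\gamma_A/\norm{\gamma_A}_p$, the claim follows.
\end{proof}

\section{A sector inequality}\label{sec:sector}

In this section $\M$ is any von Neumann algebra with a faithful normal
semifinite trace $\tau$. The number $\omega$ in \eqref{eq:omega} has
modulus one, and its real part is
\[
 \nu:=\Rea\omega=\frac{2-p}p=\frac1p-\frac1q\in(0,1).
\]
We begin with a form of the scalar inequality of \cite{LP}.

\begin{lemma}\label{lem:scalar}
For $a,b>0$,
\[
 \bigl|\omega\,a^{1/p}b^{1/q}+\bar\omega\,a^{1/q}b^{1/p}\bigr|\le\nu(a+b).
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $a=e^t$ and $b=e^{-t}$. The left side is then
$2\abs{\nu\cosh\nu t+i(\Ima\omega)\sinh\nu t}
=2(\nu^2+\sinh^2\nu t)^{1/2}$. Convexity of $\sinh$ on $[0,\infty)$ gives
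$\abs{\sinh\nu t}\le\nu\abs{\sinh t}$, so this is at most $2\nu\cosh t$.
\end{proof}

For a nonzero $X\in L_q(\M)$ with polar decomposition $X=u\abs X$, define
\[
 J(X)=\norm X_q^{p-q}\,\abs X^{q-1}u^*\in L_p(\M),
\]
and put $J(0)=0$. Then
\begin{equation}\label{eq:J}
 \tau(J(X)X)=\norm X_q^p,\qquad \norm{J(X)}_p=\norm X_q^{p-1}.
\end{equation}

\begin{lemma}\label{lem:sector}
For all $X,Y\in L_q(\M)$,
\[
 \Rea\bigl[\omega\,\tau\bigl((J(X)-J(Y))(X-Y)\bigr)\bigr]\ge0.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\norm X_q$ and $\beta=\norm Y_q$. By \eqref{eq:J}, we must show
\begin{equation}\label{eq:cross}
 \Rea\bigl[\omega\,\tau(J(X)Y)+\omega\,\tau(J(Y)X)\bigr]
 \le\nu(\alpha^p+\beta^p).
\end{equation}
We may assume $\alpha,\beta>0$. Take step functions $0\le h_n(t)\le t$ that
have finitely many values, vanish near $0$, and converge to $t$ pointwise.
For $X_n=u\,h_n(\abs X)$, the spectral theorem and dominated convergence
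give $X_n\to X$ in $L_q$ and $J(X_n)\to J(X)$ in $L_p$. The same applies to
$Y=v\abs Y$. It therefore suffices to treat finite sums
\[
 \abs X=\sum_jx_je_j,\qquad \abs Y=\sum_ky_ke_k',\qquad x_j,y_k>0,
\]
where each of $(e_j)$ and $(e'_k)$ is an orthogonal family of projections
of finite trace.

Let $c_{jk}=\tau(e_ju^*ve_k')$. For any unimodular scalars $\lambda_k$, the
operator $u^*v\sum_k\lambda_ke_k'$ is a contraction, so that
$\abs{\sum_k\lambda_kc_{jk}}\le\tau(e_j)$. By this and the symmetric
argument,
\begin{equation}\label{eq:substochastic}
 \sum_k\abs{c_{jk}}\le\tau(e_j),\qquad \sum_j\abs{c_{jk}}\le\tau(e_k').
\end{equation}
Now set
\[
 a_j=\beta^p(x_j/\alpha)^q,\qquad b_k=\alpha^p(y_k/\beta)^q .
\]
Then $\sum_ja_j\tau(e_j)=\beta^p$ and $\sum_kb_k\tau(e_k')=\alpha^p$.
Moreover $a_j^{1/p}b_k^{1/q}=\alpha^{p-q}x_j^{q-1}y_k$ and
$a_j^{1/q}b_k^{1/p}=\beta^{p-q}y_k^{q-1}x_j$, whence
\[
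 \tau(J(X)Y)=\sum_{j,k}a_j^{1/p}b_k^{1/q}c_{jk},\qquad
 \tau(J(Y)X)=\sum_{j,k}a_j^{1/q}b_k^{1/p}\,\overline{c_{jk}}.
\]
By Lemma~\ref{lem:scalar} and \eqref{eq:substochastic}, the left side of
\eqref{eq:cross} is
\[
 \Rea\sum_{j,k}
 \bigl(\omega\,a_j^{1/p}b_k^{1/q}+\bar\omega\,a_j^{1/q}b_k^{1/p}\bigr)c_{jk}
 \le\nu\sum_{j,k}(a_j+b_k)\abs{c_{jk}}
 \le\nu(\beta^p+\alpha^p).\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:sector} is a finite difference counterpart of the Hessian
comparison in \cite[Lemma 3.4]{QX}. Indeed, let $\Omega=\norm\cdot_q^p$,
take $X=Y+t\zeta B$ and let $t\to0$. Granted that $\Omega$ is twice
differentiable at $Y$, one gets $D^2\Omega(Y)[\zeta B,\bar\zeta B]\ge0$,
that is, $D^2\Omega(Y)[B,B]\ge(p-1)D^2\Omega(Y)[iB,iB]$. We will not use
this.
\end{remark}

Next we deduce dissipativity, in the sense of Lumer and Phillips
\cite{Lumer}, on the Bochner space $E=L_p(\R^d;L_q(\M))$. For $\delta>0$,
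let
\[
 \Delta^\delta F(s)=\delta^{-2}\sum_{l=1}^d
 \bigl(F(s+\delta\mathbf e_l)+F(s-\delta\mathbf e_l)-2F(s)\bigr)
\]
be the discrete Laplacian, where $(\mathbf e_l)$ is the standard basis of
$\R^d$.

\begin{proposition}\label{prop:dissipative}
For $F\in E$ and $t,\delta>0$, we have
$\norm F_E\le\norm{F-t\omega\Delta^\delta F}_E$.
\end{proposition}

\begin{proof}
By density we may assume that $F$ is a simple function, and then so is
$J(F)$. Apply Lemma~\ref{lem:sector} to $X=F(s+\delta\mathbf e_l)$ and
$Y=F(s)$, integrate in $s$ and sum over $l$. After the change of variable
$s\to s-\delta\mathbf e_l$ in the terms containing $J(X)$, this reads
\[
 \Rea\int_{\R^d}\tau\bigl(J(F)\,(-\omega\Delta^\delta F)\bigr)\,ds\ge0.
\]
Hence, by \eqref{eq:J} and H\"older's inequality,
\[
 \norm F_E^p\le\Rea\int_{\R^d}
 \tau\bigl(J(F)\,(F-t\omega\Delta^\delta F)\bigr)\,ds
 \le\norm F_E^{p-1}\norm{F-t\omega\Delta^\delta F}_E.\qedhere
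\]
\end{proof}

\section{The flow and the proof of the theorem}\label{sec:flow}

\subsection{Monotonicity and limits}
For a function $K=K(\xi,s)$ in $L_p(\R^{2d})$, define
\[
 N(K)=\Bigl(\int_{\R^d}\norm{\Ut(K(\cdot,s))}_q^p\,ds\Bigr)^{1/p}.
\]
This is the norm in $E$ of $s\mapsto\Ut(K(\cdot,s))$, with
$\M=L_\infty(\R^d_\theta)$. By \eqref{eq:nonsharp},
\begin{equation}\label{eq:lipschitz}
 \abs{N(K)-N(K')}\le N(K-K')\le\norm{K-K'}_p .
\end{equation}
If $K$ is Schwartz, then $\Delta_s^\delta K\to\Delta_sK$ in $L_p(\R^{2d})$
as $\delta\to0$. So Proposition~\ref{prop:dissipative} gives
\begin{equation}\label{eq:dissipative}
 N(K)\le N(K-t\omega\Delta_sK),\qquad t>0.
\end{equation}
Given $f\in L_p(\R^d)$, we write
\[
 K_A(\xi,s)=f(\xi)\phi_A(\xi-s),\qquad\text{so that}\qquad
 \mathcal L_A(f)=N(K_A)^p.
\]

\begin{proposition}\label{prop:monotone}
For every $f\in L_p(\R^d)$, the function $A\mapsto N(K_A)$ is nondecreasing
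on $(0,\infty)$.
\end{proposition}

\begin{proof}
The map $f\mapsto K_A$ is an $L_p$-isometry, so by \eqref{eq:lipschitz} we
may assume $f\in C_c^\infty(\R^d)$. Then $K_A$ is Schwartz, and
$A\mapsto K_A$ is differentiable in $L_p(\R^{2d})$, with
\[
 \partial_AK_A=\Bigl(\frac d{2pA}-\abs{\xi-s}^2\Bigr)K_A .
\]
Fix $A$ and put
\[
 \chi(\xi,s)=e^{i\kappa A(2\langle\xi,s\rangle-\abs s^2)}
 =e^{i\kappa A\abs\xi^2}e^{-i\kappa A\abs{\xi-s}^2}.
\]
For each $s$, the first expression is a unimodular constant times a
character of $\xi$. Thus $N(\chi K)=N(K)$ for every $K$, by
\eqref{eq:invariance}. The second expression shows that $\chi K_A$ is a
function of $\xi$ times $e^{-\zeta A\abs{\xi-s}^2}$. Since
$\omega\zeta=1-i\kappa$ and $\omega\zeta^2=p$, we obtain
\begin{align*}
 -\omega\Delta_s(\chi K_A)
 &=\omega\bigl(2d\zeta A-4\zeta^2A^2\abs{\xi-s}^2\bigr)\chi K_A\\
 &=4pA^2\,\chi\,\bigl(\partial_AK_A-i\lambda K_A\bigr),
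 \qquad\text{where }\lambda=\frac{d\kappa}{2pA}\in\R .
\end{align*}
Apply \eqref{eq:dissipative} to $\chi K_A$ with $t=h/(4pA^2)$, $h>0$, and
remove the factor $\chi$:
\[
 N(K_A)\le N\bigl(K_A+h\,\partial_AK_A-i\lambda hK_A\bigr).
\]
The function on the right equals $e^{-i\lambda h}K_{A+h}+o(h)$ in
$L_p(\R^{2d})$. Therefore
\[
 N(K_A)\le N(K_{A+h})+o(h)\qquad(h\to0^+).
\]
It follows that, for $\varepsilon>0$, the continuous function
$N(K_A)+\varepsilon A$ can attain its maximum over a compact interval only
at the right endpoint. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:limits}
For every $f\in L_p(\R^d)$,
\[
 \lim_{A\to0^+}N(K_A)=\norm{\Ut(f)}_q,\qquad
 \lim_{A\to\infty}N(K_A)=C_p^d\norm f_p .
\]
\end{proposition}

\begin{proof}
We compare $K_A$ with
\[
 K_A^0(\xi,s)=f(\xi)\phi_A(s)\qquad\text{and}\qquad
 K_A^\infty(\xi,s)=f(s)\phi_A(\xi-s).
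\]
Clearly $N(K^0_A)=\norm{\Ut(f)}_q$. By \eqref{eq:invariance} and
Proposition~\ref{prop:gaussian},
$N(K_A^\infty)=\norm f_p\norm{\Ut(\phi_A)}_q\to C_p^d\norm f_p$ as
$A\to\infty$. Rescaling gives
\begin{align*}
 \norm{K_A-K_A^0}_p^p
 &=\int_{\R^d}\abs{f(\xi)}^p\,
   \norm{\phi_1(\cdot-\sqrt A\,\xi)-\phi_1}_p^p\,d\xi,\\
 \norm{K_A-K_A^\infty}_p^p
 &=\int_{\R^d}\phi_1(y)^p\,\norm{f(\cdot+y/\sqrt A)-f}_p^p\,dy.
\end{align*}
By continuity of translations in $L_p$ and dominated convergence, the first
integral tends to $0$ as $A\to0^+$, and the second as $A\to\infty$. Now use
\eqref{eq:lipschitz}.
\end{proof}

\subsection{The sharp inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1<p<2$, Propositions~\ref{prop:monotone} and \ref{prop:limits} give
\[
 \norm{\Ut(f)}_q=\lim_{A\to0^+}N(K_A)\le\lim_{A\to\infty}N(K_A)
 =C_p^d\norm f_p .
\]
The constant is optimal by Proposition~\ref{prop:gaussian}, because
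$\norm{\phi_A}_p=1$.

At the endpoints $C_p=1$. For $p=2$ the map $\Ut$ is an isometry. For $p=1$
it is a contraction, and its norm is $1$ because $\norm{\gamma_A}_1=1$ and
$\Ut(\gamma_A)=\int\gamma_1(\xi)\Ut(\xi/\sqrt A)\,d\xi$ converges strongly
to the identity as $A\to\infty$.
\end{proof}

\begin{remark}\label{rem:dual}
Let $\mathcal F_\theta(x)(\xi)=\taut(x\Ut(\xi)^*)$. For integrable $x$ and
$f$ one has $\int\mathcal F_\theta(x)\bar f=\taut(x\Ut(f)^*)$. By duality,
$\mathcal F_\theta\colon L_p(\R^d_\theta)\to L_q(\R^d)$ has the same norm
$C_p^d$, for all $1\le p\le2$. This is the second inequality of
\cite[Theorem 4.4]{QX}.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:monotone} uses only that $\Ut$ is bounded
and that $\norm{\Ut(f)}_q$ is unchanged when $f$ is multiplied by a
character of $\xi$. It applies as it stands to any bounded linear map
$L_p(\R^d_\xi\times\R^m)\to L_q(\M)$ with this invariance, the last $m$
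variables being parameters. This covers the monotonicity of the flows for
the Heisenberg and affine groups in \cite[Sections 5 and 6]{QX}. We do not
revisit the limits of those flows.
\end{remark}

\end{document}
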